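\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\calclayout

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\inv}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\End}{End}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{thm}[defi]{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title[Koszulity for weighted points on the line]{A complete Koszulity criterion for weighted points on the line}
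\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in characteristic zero, all weights for which the ring of invariants of weighted points on the projective line is Koszul. Apart from a family of polynomial rings, this happens exactly when the points of weight one carry at most half of the total weight. This extends the Koszulity theorem of Hering and Howard for even weights and answers their question on equal weights.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Points on the line}
Let $\kk$ be a field of characteristic zero and let $w=(w_1,\dots,w_n)$ be a vector of positive integers. The ring of invariants of $n$ points on the line with weights $w$ is
\[
R_w=\bigoplus_{d\geq0}H^0\big((\PP^1)^n,\cO(dw)\big)^{\mathrm{SL}_2}.
\]
If the total weight is odd, then $R_w$ is a regrading of $R_{2w}$. So we assume throughout that $w_1+\dots+w_n=2N$ is even.

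This ring is generated in degree one. For $w=1^n$ this is due to Kempe \cite{Ke}, and the general case is \cite[Theorem 2.3]{HMSV1}. Howard, Millson, Snowden and Vakil \cite{HMSV2} proved that the relations are generated by quadrics unless $w=1^6$. The next question is whether $R_w$ is \emph{Koszul}, that is, whether
\[
\Tor_i^{R_w}(\kk,\kk)_j=0\quad\text{for all } j\neq i.
\]
Hering and Howard \cite{HH} showed by a toric degeneration that $R_w$ has a quadratic Gr\"obner basis, and hence is Koszul, if all $w_i$ are even. They also deduced from the Hilbert series that $R_{1^8}$ is not Koszul. They left the case $w=1^{10}$ open, and suggested that $R_{1^n}$ might be Koszul for large $n$, see \cite[Remark 3.10]{HH}.

\subsection*{The main result}
We settle the problem for all weights. Call the $i$-th point \emph{light} if $w_i=1$ and \emph{heavy} otherwise, and let $\ell$ be the number of light points.

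\begin{thm}\label{main}
\leavevmode
\begin{enumerate}
\item If $\ell\leq N$, then $R_w$ is Koszul.
\item If $\ell>N$ and $n\leq N+2$, then $R_w$ is a polynomial ring.
\item If $\ell>N$ and $n\geq N+3$, then $R_w$ is not Koszul. More precisely, $\Tor^{R_w}_{N-1}(\kk,\kk)_j\neq0$ for some $j\geq N$.
\end{enumerate}
\end{thm}

Most of the article is about (1). Instead of resolving $\kk$ alone, we treat an infinite family of complexes at once, by induction on the homological degree. Arguments of this type are familiar from diagonal subalgebras \cite{CHTV} and Koszul filtrations \cite{CTV}. Our family comes from equivariant complexes on $(\PP^1)^n$, and we approximate their syzygies using the compactification $\mathrm{PGL}_2\subset\PP^3$. Kernels obtained by compactifying a group action were studied by Ballard, Diemer and Favero \cite{BDF}. We compute ours by pushing forward a Koszul complex, as in \cite{We}, and we bound the error terms by torus weights at unstable points, as in \cite{Te} and \cite{HL}.

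The hardest cases are $\ell=N-1$ and $\ell=N$ in the presence of points of weight two. There the weight bounds fail by one, and the approximate syzygies may have nonlinear $\Tor$ classes. We show that these classes are detected on certain linear subspaces of $\Proj R_w$, and then construct explicit maps which cancel them.

\subsection*{Applications}
For equal weights the answer to the question of Hering and Howard is negative.

\begin{cor}
The ring $R_{1^n}$ is not Koszul for any even $n\geq6$. In particular its ideal of relations has no quadratic Gr\"obner basis.
\end{cor}

The two sides of the boundary are illustrated by the following family.

\begin{cor}
Let $a\geq2$. The ring $R_w$ is Koszul for $w=(1^{2a},2^a)$, but not for $w=(1^{2a+2},2^{a-1})$.
\end{cor}

\subsection*{Outlook}
The proof of (1) uses that $\mathrm{SL}_2$ is linearly reductive, and it says nothing about positive characteristic or about Gr\"obner bases. In (3) we do not know whether $N-1$ is the first homological degree in which linearity fails.

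\section{Linear complexes and torus weights}

We may assume that $\kk$ is algebraically closed. The case $N=1$ is trivial, so let $N\geq2$. We write $R=R_w$.

Complexes are graded homologically, and $M\geq h$ means that $H_iM=0$ for $i<h$. A complex is \emph{built from} a list of complexes if it is an iterated extension of members of the list in the derived category. No further shifts are allowed.

\begin{defi}
For a complex $M$ of graded $R$-modules put
\[
T_i(M)=\Tor_i^R(M,\kk),\qquad \cN_i(M)=\bigoplus_{j>i}T_i(M)_j .
\]
We call $M$ \emph{$p$-linear} if $\cN_i(M)=0$ for all $i\leq p$.
\end{defi}

A triangle $M'\to M\to M''$ gives an exact sequence $\cN_i(M')\to\cN_i(M)\to\cN_i(M'')$. If $M$ is $(p-h)$-linear and $h\geq r$, then $M(-r)[h]$ is $p$-linear. The next lemma is a special case of Herzog's result on algebra retracts \cite{He}.

\begin{lem}\label{retract}
Let $R\to S$ be a graded surjection onto a standard graded polynomial ring. Then $T_\bullet(\kk)\cong T_\bullet(S)\otimes\bigwedge S_1$, with $S_1$ in bidegree $(1,1)$. In particular, if $\kk$ is $p$-linear then so is $S$.
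\end{lem}
\begin{proof}
Let $E$ be the Koszul complex over $R$ on lifts of a basis of $S_1$. Then $S\otimes_RE\simeq\kk$, and $E\otimes_R\kk$ has zero differential.
\end{proof}

\subsection{Equivariant complexes}
Put $G=\mathrm{SL}_2$, $V_\lambda=\Sym^\lambda\kk^2$, $X=(\PP^1)^n$ and $L=\cO(w)$. We identify a subset of $[n]=\{1,\dots,n\}$ with its indicator vector, write $e_i$ for the unit vectors, and put $a(K)=\sum_{i\in K}a_i$. For $K\subseteq[n]$ we set
\[
\delta(K)=w(K)-N,
\]
and $C$ denotes the complement of $K$.

The letter $F$ always denotes a $G$-equivariant perfect complex on $X$ on which $-1\in G$ acts trivially. We write
\[
\inv{-}=R\Gamma(X,-)^G,\qquad \Gamma F=\bigoplus_{d\geq0}\inv{F\otimes L^d}.
\]
Thus $\Gamma F$ is a complex of graded $R$-modules, $\Gamma\cO=R$ and $\Gamma L=R_{>0}(1)$.

Let $\Delta_i\subset\PP^1\times X$ be the divisor of all $(p,x)$ with $x_i=p$. For $A\subseteq[n]$ let $\widetilde Z_A=\bigcap_{i\in A}\Delta_i$, and let $Z_A^s$ be the derived pushforward to $X$ of $\cO_{\PP^1}(s)|_{\widetilde Z_A}$. The Koszul complex shows that $Z^s_A$ is built from the complexes
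\begin{equation}\label{Zres}
\begin{aligned}
&\cO(-D)\otimes V_{s-|D|}[|D|]&&(D\subseteq A,\ |D|\leq s),\\
&\cO(-D)\otimes V_{|D|-s-2}[|D|-1]&&(D\subseteq A,\ |D|\geq s+2).
\end{aligned}
\end{equation}
By the K\"unneth formula,
\begin{equation}\label{kunneth}
\inv{\cO(a)\otimes V_\lambda\otimes Z_A^s}=\Big(V_\lambda\otimes R\Gamma(\PP^1,\cO(a(A)+s))\otimes\bigotimes_{i\notin A}R\Gamma(\PP^1,\cO(a_i))\Big)^G.
\end{equation}

\begin{defi}
For $K\subseteq[n]$ and $r\geq1$ put
\[
c_{K,r}(F)=\inv{F(-C)\otimes Z_K^{2r-|C|}},\qquad \bar c_{K,r}(F)=\inv{F\otimes Z_K^{2r}},\qquad M_{K,r}=\Gamma Z_C^{2r}.
\]
\end{defi}

The sequences $0\to\cO(-\Delta_i)\to\cO\to\cO_{\Delta_i}\to0$ for $i\in C$ give a filtration of $\bar c_{K,r}$ with pieces $c_{K\cup D,r}$, where $D\subseteq C$. Smaller sets $D$ lie lower in the filtration. We denote the connecting maps by
\[
\beta_i\colon c_{K\cup i,r}\to c_{K,r}[1].
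\]

\subsection{Weights}
We normalize the weights of the diagonal torus so that the fibre of $\cO(1)$ has weight $\frac12$ at $\infty$ and $-\frac12$ at $0$. The standard local coordinate then has weight $-1$ at $\infty$ and $1$ at $0$.

Let $z_K\in X$ have coordinates $\infty$ on $K$ and $0$ on $C$. Write $F_K$ for the derived fibre of $F$ at $z_K$ and $F_K^\nu$ for its part of weight $\nu$. The lowest weight of $(\cO(a)\otimes V_\lambda)_K$ is $\frac12(a(K)-a(C)-\lambda)$, and $L_K$ has weight $\delta(K)$. Put
\[
\omega_K(F)=\min\{h+\nu\mid H_hF_K^\nu\neq0\}.
\]
Lower bounds on $\omega_K$ are preserved by extensions. Restriction to the point $(\infty,z_K)\in\widetilde Z_K$ defines a map $\mathrm{ev}\colon c_{K,r}(F)\to\bar c_{K,r}(F)\to F_K^{-r}$.

\begin{lem}\label{weights}
Suppose that $\omega_K(F)\geq\delta(K)-2$ whenever $\delta(K)\geq1$.
\begin{enumerate}
\item If $\delta(K)\geq1$, then $c_{K,r}(F)\geq r+\delta(K)-2$.
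\item If $\delta(K)=1$, then the kernel of $\mathrm{ev}$ on $H_{r-1}c_{K,r}(F)$ lies in the sum of the spaces $\beta_i(H_rc_{K\cup i,r}(F))$ over the light points $i\in C$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\widetilde Z_K=G\times_B(\PP^1)^C$, where $B$ is the stabilizer of $\infty$. For $D\subseteq C$ consider the $B$-stable cell in $(\PP^1)^C$ on which $x_i=\infty$ exactly for $i\in D$. The local cohomology of an equivariant perfect complex along this cell is filtered by copies of its fibre at $z_{K\cup D}$, shifted by $[-|D|]$ and with weights raised by at least $|D|$. The derived $B$-invariants of a complex $W$ are built from its weight spaces $W^0$ and $W^{-1}[-1]$. Hence the cell contributes to $\bar c_{K,r}(F)$ only in degrees $\geq r+\omega_{K\cup D}(F)$. For $c_{K,r}(F)$ the twist by $\cO(-\sum_{i\in C}\Delta_i)$ lowers this bound by $|D|$. Since $\delta(K\cup D)\geq\delta(K)+|D|$, we get (1).

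Let $\delta(K)=1$, so that $C\neq\emptyset$. The cells with $D\neq\emptyset$ contribute to $\bar c_{K,r}(F)$ in degrees $\geq r$. The unipotent radical of $B$ acts freely on the open cell, with a slice whose coordinates have weight $1$. So the contribution of the open cell maps to $F_K^{-r}$, with fibre built from the complexes $F_K^{-r-e}$ for $e\geq1$. These are $\geq r$. Therefore $H_{r-1}\bar c_{K,r}(F)\to H_{r-1}F_K^{-r}$ is injective, and the kernel in (2) is the image of $H_r(\bar c_{K,r}/c_{K,r})$. By (1), all pieces of this quotient are $\geq r+1$, except for the bottom pieces $c_{K\cup i,r}$ with $i$ light.
\end{proof}

\subsection{Linear subspaces}
Let $\delta(K)=1$ and fix $i_0\in K$. Let $\Sigma_K\subset X$ be the affine space on which $x_i=0$ for $i\in C$, $x_i\neq0$ for $i\in K$, and $x_{i_0}=\infty$. We grade its coordinate ring $S_K$, and all equivariant modules over it, by minus the weight. Then $S_K$ is a standard graded polynomial ring. As $L|_{\Sigma_K}$ is trivial of weight $1$, restriction gives a graded homomorphism $R\to S_K$ and natural maps $\Gamma F\to F|_{\Sigma_K}$.

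\begin{lem}\label{MKr}
If $\delta(K)\leq0$, then $M_{K,r}=0$. If $\delta(K)=1$, then $R\to S_K$ is surjective, and restriction to $\Sigma_K$ gives $M_{K,r}\cong S_K(-r)$.
\end{lem}
\begin{proof}
There is no higher cohomology by \eqref{kunneth}. Move $p$ to $0$, and let $u_i$ be the coordinate of $x_i$ centred at $\infty$. Then $(M_{K,r})_d$ consists of the polynomials in $(u_i)_{i\in K}$ which are homogeneous of degree $d\delta(K)-r$, are invariant under simultaneous translation, and have degree at most $dw_i$ in $u_i$. For $\delta(K)=1$ the last condition is automatic. The same description holds for $r=0$. Since sections of $L^d$ on $\widetilde Z_C$ extend to $X$ and $G$ is linearly reductive, this gives the surjectivity.
\end{proof}

Suppose that $\delta(K)=1$ and that all weights of $F_K$ are $\geq-r$. Then $F|_{\Sigma_K}$ is represented by a minimal complex of free $S_K$-modules with generators in degrees $\leq r$. Dividing by the subcomplex generated in degrees $<r$ gives a map
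\begin{equation}\label{theta}
\theta_K\colon\Gamma F\to F_K^{-r}\otimes S_K(-r).
\end{equation}
It is natural in $F$. Its restriction to $\Gamma(F\otimes L)(-1)$ is the map attached to $F\otimes L$ and $r-1$.

\section{The pole filtration}

In this section we write $F$ as a colimit of complexes which can be computed explicitly. Let $P=\PP(\End\kk^2)$, and let $Q\subset P$ be the quadric $\det=0$. On $X\times P\times X$, with points $(x,g,y)$, let $\cK$ be the Koszul complex of the $n$ sections $\sigma_i=x_i\wedge gy_i$. It is $G\times G$-equivariant, with terms
\[
\cK_t=\bigoplus_{\varepsilon\subseteq[n],\ |\varepsilon|=t}\cO(-\varepsilon)\boxtimes\cO_P(-t)\boxtimes\cO(-\varepsilon).
\]

\begin{defi}
For $r\geq0$ put
\[
\Phi_rF=\big(R\mathrm{pr}_{3*}(\mathrm{pr}_1^*F\otimes\cK\otimes\cO_P(2r))\big)^{G\times1}.
\]
Multiplication by $\det$ gives maps $\Phi_{r-1}F\to\Phi_rF$. We denote their cones by $\partial_rF$.
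\end{defi}

Over $P\setminus Q=\mathrm{PGL}_2$ the complex $\cK$ resolves the graph $x=gy$. So the homotopy colimit of the $\Phi_rF$ is $F$, and
\begin{equation}\label{colim}
\cN_i(\Gamma F)=\varinjlim_r\cN_i(\Gamma\Phi_rF).
\end{equation}

\begin{prop}\label{pole}
\leavevmode
\begin{enumerate}
\item There is a triangle $\inv F\otimes\cO\to\Phi_0F\to F^+\otimes L^{-1}[1]$, where $F^+$ has a filtration, increasing in $|\varepsilon|$, with pieces
\begin{equation}\label{pieces}
L(-\varepsilon)\otimes V_\mu\otimes\inv{F(-\varepsilon)\otimes V_\mu}[|\varepsilon|-4]
\end{equation}
for $0\leq\mu\leq|\varepsilon|-4$ and $\mu\equiv|\varepsilon|\bmod2$. It gives a triangle
\begin{equation}\label{syz}
\inv F\otimes R\to\Gamma\Phi_0F\to(\Gamma F^+)(-1)[1].
\end{equation}
\item The complex $\Gamma\partial_rF$ has a filtration, increasing in $\delta(K)\geq1$, with pieces $c_{K,r}(F)\otimes M_{K,r}$. The connecting map from the pieces with $\delta=2$ to those with $\delta=1$ has components
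\[
\pm\beta_i\otimes\mathrm{res}\colon c_{K\cup i,r}(F)\otimes M_{K\cup i,r}\to c_{K,r}(F)\otimes M_{K,r}[1]
\]
for $i$ light, where $\mathrm{res}$ is restriction, and no other components.
\item For $\delta(K)=1$ there is a map $\theta_K\colon\Gamma\partial_rF\to F_K^{-r}\otimes S_K(-r)$. On the piece indexed by $K$ it is $\mathrm{ev}\otimes\mathrm{id}$, and on the other pieces with $\delta=1$ it is zero. If all weights of $F_K$ are $\geq-r$, then it agrees with \eqref{theta} on $\Gamma\Phi_rF$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Filter $\cK$ by its terms. For $t>0$ the only cohomology of $\cO_P(-t)$ is
\[
H^3(P,\cO(-t))\cong\Sym^{t-4}(V_1\boxtimes V_1)=\bigoplus_\mu V_\mu\boxtimes V_\mu .
\]
This gives \eqref{pieces}. As $\cO(-\varepsilon)$ has no cohomology for $\varepsilon\ne\emptyset$, we get \eqref{syz}.

(2) The complex $\partial_rF$ is computed on $Q$. Identify $Q$ with $\PP^1\times\PP^1$ by sending $g$ to its image $p$ and its kernel $q$. On $X\times Q\times X$ the divisor of $\sigma_i$ is $\Delta_i'+\Delta_i''$, where $\Delta_i'=\{x_i=p\}$ and $\Delta_i''=\{y_i=q\}$. There are exact sequences
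\[
0\to\cO_{\Delta_i''}(-\Delta_i')\to\cO_{\Delta_i'+\Delta_i''}\to\cO_{\Delta_i'}\to0 .
\]
Their terms are flat over $Q$ and involve different variables for different $i$. So their tensor product filters the restriction of $\cK$. Choosing the quotient for $i\in K$ and the subsheaf for $i\in C$ gives an external product of a sheaf in $(x,p)$ and a sheaf in $(q,y)$. The corresponding piece of $\partial_rF$ is $c_{K,r}(F)\otimes Z_C^{2r}$. By Lemma~\ref{MKr}, $\Gamma$ kills the pieces with $\delta(K)\leq0$. The class of the $i$-th sequence is the restriction to $\Delta_i''$ followed by the class of $0\to\cO(-\Delta_i')\to\cO\to\cO_{\Delta_i'}\to0$. This gives the connecting maps.

(3) Let $g_t\in P$ fix $0$ and $\infty$ and multiply the coordinate at $\infty$ by $t$. Then $g_0=(\infty,0)\in Q$, and $\det g_t$ has a simple zero at $t=0$. The map $(t,y)\mapsto(g_ty,g_t,y)$ extends to $\mathbb A^1\times\Sigma_K$, with $g_0y=z_K$, and all $\sigma_i$ vanish on it. Pull back along this map and take invariants under the torus of the first copy of $G$. A generator of $F|_{\Sigma_K}$ of degree $j$ becomes invariant after multiplication by $t^{-j}$. So we obtain maps from $(\Phi_rF)|_{\Sigma_K}$ to the subcomplex of $F|_{\Sigma_K}$ generated in degrees $\leq r$. They are compatible with increasing $r$, and their colimit is the identity of $F|_{\Sigma_K}$. Passing to cones defines $\theta_K$ and proves the last statement.

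By construction $\theta_K$ is given by restriction to $\{z_K\}\times\{g_0\}\times\Sigma_K$. On the piece indexed by $K$ this is $\mathrm{ev}\otimes\mathrm{id}$. Any other set with $\delta=1$ omits some $i\in K$. Its piece then vanishes along $\Delta_i'$, which contains this locus.
\end{proof}

\begin{lem}\label{fibre}
For $j>r\geq0$ the complex $(\Phi_rF)_K^{-j}$ has a filtration with pieces
\[
\inv{F(-\varepsilon)\otimes V_{|\varepsilon|-j-r-2}\otimes Z_C^{r-j}}[|\varepsilon|-2]\qquad(\varepsilon\subseteq K,\ |\varepsilon|\geq j+r+2).
\]
\end{lem}
\begin{proof}
Let $\xi$ and $\eta$ be the columns of $g$ corresponding to $\infty$ and $0$. At $y=z_K$ we have $\sigma_i=x_i\wedge\xi$ for $i\in K$ and $\sigma_i=x_i\wedge\eta$ for $i\in C$. So $\cK$ comes from the tensor product of a Koszul complex over $\kk[\xi]$ and one over $\kk[\eta]$. The part of weight $-j$ is the part of bidegree $(r+j,r-j)$. As $r-j<0$, only $H^3(P,-)$ contributes. The term indexed by $\varepsilon\subseteq K$ and $D\subseteq C$ gives
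\[
\cO(-\varepsilon)\otimes V_{|\varepsilon|-j-r-2}[|\varepsilon|-2]\ \otimes\ \cO(-D)\otimes V_{|D|+j-r-2}[|D|-1].
\]
For fixed $\varepsilon$ the second factors form the complex \eqref{Zres} representing $Z_C^{r-j}$.
\end{proof}

\section{Koszulity for at most \texorpdfstring{$N$}{N} light points}

This section proves the first part of Theorem~\ref{main}.

\begin{thm}\label{positive}
If $\ell\leq N$, then $R$ is Koszul.
\end{thm}

Assume $\ell\leq N$ for the whole section. A set $K$ with $\delta(K)=1$ then contains a heavy point. Hence $|K|\leq N$, with equality only if $K$ consists of $N-1$ light points and one point of weight two.

\begin{defi}
We call $K$ \emph{critical} if $\delta(K)=1$, $|K|=N$ and $|C|\geq3$.
\end{defi}

If $K$ is critical, then $C$ contains at most one light point. So $w(C)\geq5$ and $N\geq6$.

\subsection{Admissible complexes}

\begin{defi}
We call $F$ \emph{admissible} if the following conditions hold.
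\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $R\Gamma(X,F(-b))\geq0$ for all $b\in\mathbb Z^n$ with $b\leq w$.
\item\label{A2} $\omega_K(F)\geq\delta(K)-2$ if $\delta(K)\geq1$, and $\omega_K(F)\geq0$ if $\delta(K)=1$ and $K$ is not critical.
\item\label{A3} $c_{K,1}(F)\geq1$ if $\delta(K)=1$ and $C$ contains a heavy point.
\item\label{A4} $\inv{F(-\varepsilon)\otimes Z_C^{2-|\varepsilon|}}\geq0$ if $\delta(K)=1$, $\varepsilon\subseteq K$ and $|\varepsilon|\geq4$, unless $\varepsilon=K$ is critical.
\end{enumerate}
An admissible $F$ is \emph{sharp} if $\omega_K(F)\geq0$ also for critical $K$. For critical $K$ put
\[
\cD_K(F)=H_{-1}\inv{F(-K)\otimes Z_C^{2-N}}.
\]
\end{defi}

For $|D|\geq2$ let $\cI_D$ be the kernel of $\cO\to Z_D^0$.

\begin{lem}\label{examples}
The following complexes are sharp, and all their spaces $\cD_K$ vanish:
\begin{enumerate}
\item $L$ and $\cI_D\otimes L$;
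\item $Z_A^{2r-|J|}(-J)\otimes L^r$, where $r\geq1$ and $J$ is a set of light points disjoint from $A$, provided that $|J|\leq2$, or that $r\geq2$ and $w(A)=N-2$.
\end{enumerate}
\end{lem}
\begin{proof}
We will check that each of these complexes $F$ has two properties.
\begin{enumerate}[label=(\alph*)]
\item It is built from complexes $\cO(a)\otimes V_\lambda[h]$ with $h\geq0$ and $a_i\geq w_i-1$ for all $i$. If $h=0$, then $a_i<w_i$ for at most two $i$.
\item $\omega_K(F)\geq\delta(K)-1$ whenever $\delta(K)\geq1$.
\end{enumerate}
These suffice. Indeed, (a) gives \ref{A1}. Property (b) gives \ref{A2} and sharpness, and it gives \ref{A3} by Lemma~\ref{weights}(1) applied to $F[-1]$. For \ref{A4} use \eqref{kunneth}. Only the factor of degree $a(C)+2-|\varepsilon|$ can have an $H^1$. This is harmless for $h\geq1$, and for $h=0$ the degree is at least $(N-3)+2-N=-1$. The argument includes the case $\varepsilon=K$, so $\cD_K(F)=0$.

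For $L$ both properties are clear. For $\cI_D\otimes L$ they follow from \eqref{Zres}, which shows that it has a filtration with pieces
\begin{equation}\label{ideal}
L(-D')\otimes V_{|D'|-2}[|D'|-2]\qquad(D'\subseteq D,\ |D'|\geq2).
\end{equation}

Now consider (2). If $|J|\leq2$, then (a) follows from \eqref{Zres}. In the other case rewrite the complex as $Z_A^s(w'-J)\otimes L^{r-1}$, where $w'$ is $w$ with its entries on $A$ replaced by zero, and $s=N-2+2r-|J|\geq0$. Again \eqref{Zres} gives (a).

For (b) write $\delta=\delta(K)$. The fibre at $z_K$ is the cohomology on $\PP^1$ of the Koszul complex of $(\Delta_i)_{i\in A}$, twisted by $L^r\otimes\cO(2r)(-\sum_{i\in J}\Delta_i)$. As in the proof of Lemma~\ref{weights}, it suffices to bound $h+\nu$ at $p=0$ and $p=\infty$. The Koszul generators have $h+\nu\geq0$. At $p=0$ we get the bound $r\delta-r\geq\delta-1$. At $p=\infty$ the complex is acyclic unless $A\subseteq K$, and then we get $r\delta+r-|J\cap K|$. This is at least $\delta-1$ if $|J|\leq2$. In the other case it is at least $\delta-1$ because $r\geq2$ and $|J\cap K|\leq w(K)-w(A)=\delta+2$.
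\end{proof}

\begin{prop}\label{plus}
If $F$ is admissible, then so is $F^+$. For critical $K$ all weights of $F_K^+$ are $\geq3-N$, and the only possible homology of $F_K^+$ with $h+\nu<0$ is
\[
H_{N-4}(F^+)_K^{3-N}=H_{N-3}(\Phi_0F)_K^{2-N}=\cD_K(F).
\]
\end{prop}
\begin{proof}
By \ref{A1} for $F$, the multiplicity complexes $\inv{F(-\varepsilon)\otimes V_\mu}$ in \eqref{pieces} are $\geq0$. So $F^+$ satisfies \ref{A1}, its fibres are $\geq0$, and $\omega_K(F^+)\geq\delta(K)-2$.

Let $\delta(K)=1$ and $j\geq2$. Then $(F^+)_K^{1-j}[1]=(\Phi_0F)_K^{-j}$, and we apply Lemma~\ref{fibre}. The pieces with $|\varepsilon|\geq j+3$ are $\geq j$ by \eqref{Zres} and \ref{A1}. Those with $|\varepsilon|=j+2$ are $\geq j$ by \ref{A4}, unless $\varepsilon=K$ is critical. In that case $j=N-2$ and there is no other piece. There are no pieces at all for $j>|K|-2$. This proves \ref{A2} and the statement about critical sets.

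For the two remaining conditions we use the following observation. Let $E$ be an equivariant perfect complex and $c$ a heavy point, and assume:
\begin{enumerate}[label=(\roman*)]
\item $\inv{L(-\varepsilon)\otimes V_\mu\otimes E}\geq4-|\varepsilon|$ if $|\varepsilon|\geq5$;
\item $\inv{L(-\varepsilon)\otimes E}\geq0$ if $|\varepsilon|=4$ and $c\in\varepsilon$;
\item $\inv{L(-\varepsilon)\otimes E}\geq-1$ and $\inv{L(-\varepsilon-2e_c)\otimes E}\geq-1$ if $|\varepsilon|=4$ and $c\notin\varepsilon$.
\end{enumerate}
Then $\inv{F^+\otimes E}\geq0$. To see this, note that the only contributions of \eqref{pieces} in negative degrees are the spaces
\[
H_{-1}\inv{L(-\varepsilon)\otimes E}\otimes H_0\inv{F(-\varepsilon)}\qquad(|\varepsilon|=4,\ c\notin\varepsilon).
\]
The differential from the piece $\varepsilon\cup c$ to the piece $\varepsilon$ is induced on both tensor factors by the surjection in
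\[
0\to\cO(-2e_c)\to\cO(-e_c)\otimes V_1\to\cO\to0 .
\]
By (iii) and \ref{A1} it maps onto the displayed space. The other components of the differential go to sets containing $c$, which contribute nothing by (ii). This proves the observation.

For \ref{A3} take $E=Z_K^{2-|C|}(-C)[-1]$ and a heavy point $c\in C$. Note that $|C|\leq N-2$. In \eqref{kunneth} the factors indexed by $C$ have degree $\geq-1$. The remaining factor has degree $N+3-|\varepsilon\cap K|-|C|\geq5-|\varepsilon|$. This gives (i) and (iii). For $|\varepsilon|=4$ an invariant can exist only if this degree is at most the sum $N-1-|\varepsilon\cap C|-|C|$ of the other degrees. This forces $\varepsilon\subseteq K$, which gives (ii).

For \ref{A4} take $E=Z_C^{2-|\varepsilon'|}(-\varepsilon')$ with $\varepsilon'\subseteq K$, and a heavy point $c\in K$. In \eqref{kunneth} the factors indexed by $K$ have degree $\geq-1$, which gives (i) and (iii). In (ii) we have $|\varepsilon\cap C|\leq\min(3,|C|)$, and the remaining factor has degree $N+1-|\varepsilon\cap C|-|\varepsilon'|$. This is $\geq-1$ unless $\varepsilon'=K$ is critical.
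\end{proof}

\subsection{The boundary terms}

\begin{prop}\label{boundary}
Suppose that $\Gamma F$ is $(p-1)$-linear for every sharp $F$. Then $\kk$ and all $S_K$ are $p$-linear. Moreover, for admissible $F$, $r\geq1$ and $i\leq p$, the maps $\theta_K$ give an injection
\[
\cN_i(\Gamma\partial_rF)\hookrightarrow\bigoplus_{\delta(K)=1}H_{r-1}F_K^{-r}\otimes T_{i-r+1}(S_K).
\]
In particular $\Gamma\partial_rF$ is $p$-linear if $F$ is sharp.
\end{prop}
\begin{proof}
The first claim follows from $\Gamma L=R_{>0}(1)$ and Lemmas~\ref{retract} and~\ref{MKr}. It implies that every finite dimensional module concentrated in degrees $\leq0$ is $p$-linear.

The module $M_{K,r}(r)$ is an extension of such a module by $\Gamma(Z_C^{2r}\otimes L^r)$. So it is $(p-1)$-linear by Lemma~\ref{examples}. If $\delta(K)\geq2$, then $c_{K,r}(F)\geq r$ by Lemma~\ref{weights}, and hence the piece $c_{K,r}(F)\otimes M_{K,r}$ is $p$-linear. Put $m=i-r+1\leq p$. It follows that $\cN_i(\Gamma\partial_rF)$ is a quotient of
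\[
\bigoplus_{\delta(K)=1}H_{r-1}c_{K,r}(F)\otimes T_m(S_K).
\]
On this space the maps $\theta_K$ are given by $\mathrm{ev}\otimes\mathrm{id}$. By Lemma~\ref{weights}(2) it suffices to show that $\beta_c(\alpha)\otimes\tau$ vanishes in $\cN_i(\Gamma\partial_rF)$, for a light point $c\in C$ and classes $\alpha\in H_rc_{K\cup c,r}(F)$ and $\tau\in T_m(S_K)$.

Put $K'=K\cup c$ and $A=C\setminus c$, and let $J$ be the set of light points of $K'$. Then $w(A)=N-2$. If $r=1$, we may assume by \ref{A3} that $C$ consists of light points, and then $|J|\leq\ell-(N-2)\leq2$. So Lemma~\ref{examples}(2) applies to $Y\otimes L^r$, where $Y=Z_A^{2r-|J|}(-J)$.

The sheaf $\cO(-\sum_{j\in J}\Delta_j)$ on $\widetilde Z_A$ has a right resolution by the structure sheaves of the $\widetilde Z_{A\cup D}$ with $D\subseteq J$. By Lemma~\ref{MKr} the terms with $|D|\geq2$ do not contribute to $\Gamma Y$. We get a triangle
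\[
\Gamma Y\to M_{K',r}\to\bigoplus_{j\in J}S_{K'\setminus j}(-r).
\]
In degrees $<r$ the complex $\Gamma Y$ is thus a finite dimensional module, and in degrees $\geq r$ it is $\Gamma(Y\otimes L^r)(-r)$. So $(\Gamma Y)(r)$ is $(p-1)$-linear. Hence $T_m(M_{K',r})\to\bigoplus_jT_m(S_{K'\setminus j}(-r))$ is onto. Choose $\tau'$ which maps to $\tau$ for $j=c$ and to zero for all other $j$. The connecting map of Proposition~\ref{pole}(2) sends $\alpha\otimes\tau'$ to $\pm\beta_c(\alpha)\otimes\tau$.
\end{proof}

\subsection{Critical sets}
If there are no critical sets, the last two propositions already prove Theorem~\ref{positive}. In general $F^+$ need not be sharp. The next lemma produces the maps which cancel the resulting nonlinear classes.

\begin{lem}\label{cancel}
Let $F$ be admissible and $K$ critical. Consider all maps
\[
\varphi\colon Z_D^0\otimes L^{-1}\to\Phi_0F
\]
whose composite with $\Phi_0F\to F$ is zero, where $D\subset K$ is a set of $N-2$ light points. The images of the induced maps on fibres at $z_K$ span $H_{N-3}(\Phi_0F)_K^{2-N}$.
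\end{lem}
\begin{proof}
By Lemma~\ref{fibre} we have $(\Phi_1F)_K^{2-N}=0$. So the connecting map $\partial_1F\to\Phi_0F[1]$ is an isomorphism on this weight space. It therefore suffices to span $H_{N-2}(\partial_1F)_K^{2-N}$ using maps $Z_D^0\otimes L^{-1}[1]\to\partial_1F$.

Write $K=A\cup b$, where $A$ is the set of light points of $K$ and $w_b=2$. Fix $c\in A$ and put
\[
D=A\setminus c,\qquad K'=[n]\setminus A,\qquad K''=[n]\setminus D.
\]
Over $Q$ the complex $\cK$ is $\bigotimes_i[\cO(-\Delta_i'-\Delta_i'')\to\cO]$. It has the subcomplex
\[
\cK'=\bigotimes_{i\in D}[\cO(-\Delta_i'-\Delta_i'')\to\cO(-\Delta_i')]\otimes\bigotimes_{i\notin D}[\cO(-\Delta_i'-\Delta_i'')\to\cO(-\Delta_i'')].
\]
This is an external product, and it gives a map
\begin{equation}\label{submap}
c_{K'',1}(F)\otimes Y\to\partial_1F,\qquad Y=\cO_{\widetilde Z_D}(2)\Big(-\sum_{i\notin D}\Delta_i''\Big).
\end{equation}
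Here $\widetilde Z_D$ is viewed as a subvariety of $X$.

We compute \eqref{submap} at $y=z_K$ in weight $2-N$. Split the cohomology in the variable $q$ into the part on $q\neq\infty$ and the local cohomology at $q=\infty$. For both $\cK$ and $\cK'$, the first part has weights $\geq-1$. At $q=\infty$ the bundle $\cO(2)$ has weight $1$, while $\cO(-\Delta_i'')$ has weight $-1$ for $i\in K$ and $0$ for $i\in C$. Local cohomology adds at least $1$ to the weight. Since $|K|=N$, weight $2-N$ arises exactly from the terms containing $\cO(-\Delta_i'')$ for every $i\in K$. In the variables $(x,p)$, these terms of $\cK$ form the complex
\[
\bigotimes_{i\in K}\cO(-\Delta_i')[1]\otimes\bigotimes_{i\in C}\cO_{\Delta_i'}.
\]
For $\cK'$ we get the same complex, except that the factors at $i=b$ and $i=c$ are $\cO_{\Delta_i'}$. So in weight $2-N$ the map \eqref{submap} is, up to sign, the composite of two connecting maps
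\begin{equation}\label{twomaps}
c_{K'',1}(F)[N-3]\xrightarrow{\ \beta_c\ }c_{K',1}(F)[N-2]\longrightarrow\inv{F(-K)\otimes Z_C^{2-N}}[N-1].
\end{equation}

On $H_{N-2}$ the cokernel of the second map embeds in $H_{-1}\inv{F(-A)\otimes Z_C^{3-N}}$, which is zero by \ref{A4}. The set $K'$ has $\delta(K')=1$ and at most one light point, so it is not critical. Thus $H_0F_{K'}^{-1}=0$ by \ref{A2}. By Lemma~\ref{weights}(2), $H_0c_{K',1}(F)$ is spanned by the images of the $\beta_c$ with $c\in A$. Hence the maps \eqref{twomaps}, for $c\in A$, are jointly surjective on $H_{N-2}$.

It remains to replace $Y$ by $Z_D^0\otimes L^{-1}$. Choose a heavy point $a\in C$ and put
\[
f=\frac{y_a\wedge y_b}{(y_a\wedge q)(y_b\wedge q)}\prod_{i\notin D}(y_i\wedge q)^{w_i}.
\]
This has degree $N=w(D)+2$ in $q$, so it is an invariant section of $L\otimes\cO(2)$ on $\widetilde Z_D$. It vanishes along $\Delta_i''$ for every $i\notin D$. The only components of its divisor through $z_K$ are $\Delta_b''$ and $\Delta_c''$, both with multiplicity one. So $f$ defines a map $Z_D^0\otimes L^{-1}\to Y$ which is an isomorphism near $z_K$. Tensoring it with classes in $H_1c_{K'',1}(F)$ and applying \eqref{submap} gives the required maps.
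\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{positive}]
We prove the following two statements by induction on $p$.
\begin{enumerate}[label=(\Roman*$_p$)]
\item For admissible $F$ and $i\leq p$, the map $\cN_i(\Gamma\Phi_0F)\to\cN_i(\Gamma F)$ is zero.
\item For sharp $F$, the complex $\Gamma F$ is $p$-linear.
\end{enumerate}
The second one, applied to $F=L$, proves the theorem. Both hold for $p=-1$, because $\Gamma F\geq0$ by \ref{A1}. Assume them for $p-1$, so that Proposition~\ref{boundary} applies. If $F$ is sharp and $i\leq p$, then by that proposition and \eqref{colim} every class in $\cN_i(\Gamma F)$ comes from $\Gamma\Phi_0F$. So (I$_p$) implies (II$_p$). To prove (I$_p$), fix an admissible $F$ and $i\leq p$.

\emph{Step 1: detecting nonlinear classes.} We claim that the maps \eqref{theta} for $\Phi_0F$, with $r=N-2$, give an injection
\begin{equation}\label{detect}
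\cN_i(\Gamma\Phi_0F)\hookrightarrow\bigoplus_{K\text{ critical}}\cD_K(F)\otimes T_{i-N+3}(S_K).
\end{equation}
By \eqref{syz} the left side embeds in $\cN_{i-1}(\Gamma F^+)$. If there are no critical sets, then $F^+$ is sharp and this space is zero. Otherwise let $\xi\in\cN_{i-1}(\Gamma F^+)$ be killed by $\theta_K$, with $r=N-3$, for all critical $K$. Propositions~\ref{plus} and~\ref{boundary} show that $\Gamma\partial_rF^+$ is $p$-linear for $r\neq N-3$. So $\xi$ lifts to $\Gamma\Phi_{N-3}F^+$. By Proposition~\ref{pole}(3), the image of the lift in $\cN_{i-1}(\Gamma\partial_{N-3}F^+)$ is killed by $\theta_K$ for critical $K$. The other summands in Proposition~\ref{boundary} are zero, so this image vanishes. Thus $\xi$ lifts to $\Gamma\Phi_0F^+$, and $\xi=0$ by (I$_{p-1}$) for $F^+$.

If there are no critical sets, we are done. So assume from now on that there is one.

\emph{Step 2: producing classes.} Let $D$ be a set of $N-2$ light points. Put $E=\cI_D\otimes L$ and $s=N-4$, and let $K$ be critical. The piece of \eqref{ideal} indexed by $D'$ has lowest weight $2-|D'\cap K|$ at $z_K$. So all weights of $E_K$ are $\geq-s$, and $E_K^{-s}$ is $\kk[s]$ if $D\subset K$ and zero otherwise. We claim that
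\begin{equation}\label{produce}
(\theta_K)_K\colon T_{i-1}(\Gamma E)\to\bigoplus_{K\supset D\text{ critical}}T_{i-N+3}(S_K)
\end{equation}
is surjective.

Let $D\subset K$. By \eqref{kunneth}, $c_{K,s}$ vanishes on the pieces with $D'\neq D$. For $D'=D$ it is spanned by the section $v^s\prod_{j\in C}(x_j\wedge v)^{w_j}$, where $v\in V_1$ is the homogeneous coordinate on the factor $\PP^1$ of $\widetilde Z_K$. This section does not vanish at $(\infty,z_K)$. So $\mathrm{ev}\colon c_{K,s}(E)\to E_K^{-s}$ is an isomorphism. By Proposition~\ref{pole}(3), $T_{i-1}(\Gamma\partial_sE)_{i-1}$ therefore maps onto the target of \eqref{produce}.

By Lemma~\ref{examples} and Proposition~\ref{plus}, both $E$ and $E^+$ are sharp. So $\Gamma\Phi_{s-1}E$ is $p$-linear by \eqref{syz}, (II$_{p-1}$) and Proposition~\ref{boundary}. Hence every class in $T_{i-1}(\Gamma\partial_sE)_{i-1}$ lifts to $\Gamma\Phi_sE$. By Proposition~\ref{pole}(3) this proves the claim.

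\emph{Step 3: cancellation.} Put $W_D=Z_D^0\otimes L^{-1}$ and consider the triangle
\[
L^{-1}\to W_D\to E\otimes L^{-2}[1].
\]
There is a light point outside $D$, so $\inv{L^{-1}}=\inv{W_D}=0$. Also $\inv{\cI_D}=0$. Applying $\Gamma$ thus gives the triangle of a short exact sequence
\[
0\to(\Gamma E)(-2)\to R(-1)\to\Gamma W_D\to0 .
\]
In particular $T_i(\Gamma W_D)_{i+1}$ maps onto $T_{i-1}(\Gamma E)_{i-1}$. For critical $K$ we have $(W_D)_K^{2-N}\cong E_K^{-s}[1]$, compatibly with $\theta_K$. By Step 2, $\cN_i(\Gamma W_D)$ maps onto the target of \eqref{produce}.

Now let $K$ be critical and $\tau\in T_{i-N+3}(S_K)$. Let $\varphi\colon W_D\to\Phi_0F$ be as in Lemma~\ref{cancel}, and let $d\in\cD_K(F)$ be the image of the generator of $(W_D)_K^{2-N}$. Choose a class in $\cN_i(\Gamma W_D)$ with component $\tau$ at $K$ and zero at all other critical sets. By naturality of \eqref{theta}, its image under $\varphi$ is sent to $d\otimes\tau$ by \eqref{detect}. By Lemma~\ref{cancel} these elements span the target of \eqref{detect}. As \eqref{detect} is injective, $\cN_i(\Gamma\Phi_0F)$ is spanned by the images of the maps $\varphi$. All of these images vanish in $\cN_i(\Gamma F)$, which proves (I$_p$).
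\end{proof}

\section{The case of more than \texorpdfstring{$N$}{N} light points}

We finish the proof of Theorem~\ref{main}. Let $\ell>N$ and choose a set $K$ of $N+1$ light points. Then $\delta(K)=1$ and $w(C)=N-1$. By Lemma~\ref{MKr} we have a surjection $R\to S=S_K$, where $S$ is the ring of translation invariant polynomials in $(u_i)_{i\in K}$. If $n\leq N+2$, then $|C|=1$ and $\widetilde Z_C=X$, so $R=S$. This is part (2). Part (3) follows from Lemma~\ref{retract} and the next theorem.

\begin{thm}
If $|C|\geq2$, then $\Tor_{N-1}^R(S,\kk)_j\neq0$ for some $j\geq N$.
\end{thm}
\begin{proof}
Note that $N\geq3$. Let $I$ be the kernel of $R\to S$, and let $\Pi=\Proj S\cong\PP^{N-1}$. Let $\cT_s$ be the sheaf on $\Pi$ attached to $\Tor_s^R(S,S)$, so that $\cT_1$ is attached to $I/I^2$. Let $\Xi\subset\Pi$ be the set of $N+1$ points at which all but one of the $u_i$ agree. Put $m=|C|-1\geq1$.

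For $c\in C$ let $v_c$ be the coordinate of $x_c$ centred at $0$. An element $f\in I_d$ has an expansion
\[
f=\sum_{c\in C}f_c(u)v_c+(\text{terms of higher order in }v).
\]
As $f$ is invariant, each $f_c$ is translation invariant and homogeneous of degree $d+1$. It has degree at most $d$ in each $u_i$, so it vanishes on $\Xi$. Fix $c_0\in C$. Then $f\mapsto(f_c)_{c\neq c_0}$ defines a map
\begin{equation}\label{conormal}
\cT_1\to\mathcal J(1)^{\oplus m},
\end{equation}
where $\mathcal J$ is the ideal sheaf of $\Xi$.

A point of $\Pi\setminus\Xi$ represents a stable configuration, since no set of coinciding points has weight $\geq N$. Near it we can normalize the position of $x_{c_0}$ and of two distinct points indexed by $K$. The remaining $u_i$ and $v_c$ are then local coordinates on $\Proj R$, and $\Pi$ is given by $v=0$. So over $\Pi\setminus\Xi$ the map \eqref{conormal} is an isomorphism, and $\cT_s=\bigwedge^s\cT_1$ is a sum of copies of $\cO(s)$.

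The kernel and cokernel of \eqref{conormal} have finite support, so $H^1(\cT_1)$ maps onto $H^1(\mathcal J(1))^{\oplus m}$. This is nonzero, because $|\Xi|=N+1>\dim S_1$. Similarly, the map from $\cT_s$ to its double dual, a sum of copies of $\cO(s)$, has kernel and cokernel of finite support. So $H^a(\cT_s)=0$ for $a\geq2$.

Let $\mathcal C$ be the complex of sheaves on $\Pi$ attached to $I\otimes_R^{\mathbf L}S$. Its homology sheaves are $\cT_1,\cT_2,\dots$, in degrees $0,1,\dots$. In the hypercohomology spectral sequence no differential enters $H^1(\cT_1)$, and those leaving it have targets in $H^{s+1}(\cT_s)=0$ for $s\geq2$. Hence $H^1(\Pi,\mathcal C)\neq0$.

On the other hand, a minimal resolution of $I$ represents $\mathcal C$ by a complex with terms
\[
\mathcal C_i=\bigoplus_j\cO(-j)\otimes\Tor^R_{i+1}(S,\kk)_j\qquad(i\geq0).
\]
So $H^{i+1}(\Pi,\mathcal C_i)\neq0$ for some $i\geq0$. This forces $i+1=N-1$, and a summand $\cO(-j)$ of $\mathcal C_i$ with $j\geq N$.
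\end{proof}

\begin{rem}
For $w=1^6$ the subspace $\Pi$ is a plane in the Segre cubic, and $\Xi$ consists of the four nodes on it. The nonlinear class in $\Tor_2$ is then the cubic relation.
\end{rem}

\end{document}
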